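# Warehouse optimization with a transverse-field Ising Hamiltonian of optimal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allocating $P$ products to $M$ gravity-flow shelves has been formulated as a quadratic unconstrained binary optimization (QUBO) problem on more than $MP$ qubits and run on trapped ions. We give a formulation with the same two-body interactions and the same mixer that uses $O(P\log M+M)$ qubits and $O((P+M)^2)$ couplings. It contains the variables of a single shelf, whose index is held in superposition by the transverse field. For fully occupied warehouses, both counts are optimal up to constants among all two-body formulations. We also prove that no QUBO whose size is independent of the precision of the costs can reach them. Even with auxiliary variables, it needs $\Omega(P\min\{M,\sqrt P\})$ qubits, and $(1-o(1))(M-1)P$ when $M=o(\sqrt P)$. The price of the new formulation is a polynomially large range of coupling strengths.

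## I. Introduction

In a gravity-flow rack, a product can be retrieved only after those in front of it have been removed. The work spent putting them back depends on which products share a shelf. Choosing the shelves for a batch of incoming products is therefore a combinatorial problem, a capacitated form of weighted graph coloring.

Fernandes *et al.* wrote this problem as a QUBO [1]. Ricardo *et al.* adapted it to the Quantum Approximate Optimization Algorithm (QAOA) [2] and ran a small instance on a trapped-ion processor [3]. Their Hamiltonian has only two-body couplings, which are native to that hardware. For shelves of capacity $L$ it takes $M(P+1+\log_2L)$ qubits, and $O(MP(M+P+\log L))$ entangling gates per layer.

Several methods reduce such counts. Domain-wall encoding needs $M-1$ qubits per product [4]. It is optimal for general pairwise costs, but Berwald, Chancellor and Dridi note that their argument does not cover coloring interactions [5]. Binary labels need only $\lceil\log_2M\rceil$ qubits per product [6–8], but their interactions involve up to $2\lceil\log_2M\rceil$ qubits, and known reductions to two-body form lose the saving [9]. Sorting networks give small QUBOs for permutation constraints, although not for graph-dependent costs [10].

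Nondiagonal Hamiltonians have also been considered. Quantum relaxations save a constant factor without preserving the cost [11]. History states [12,13] and perturbative gadgets [14] turn classical computations into transverse-field Ising models with polynomial overhead. The compressed clock of Chia *et al.* [15] uses few qubits but needs three-body terms. To our knowledge, for $M\le P$ no published two-body formulation of the warehouse problem uses $o(MP)$ qubits.

In this work we reduce the number of qubits per product from order $M$ to order $\log M$ while keeping all interactions two-body. We also prove that this is impossible for diagonal Hamiltonians, which settles the coloring case of Ref. [5] for $M=o(\sqrt P)$. Section II presents the problem and the Hamiltonian, and Sec. III specifies the hardware model. Section IV gives the resource counts, the proofs and the dynamics. Section V concludes. All results are analytical.

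## II. Warehouse allocation and its modeling

### A. The warehouse allocation problem

There are $P\ge2$ products of unit weight and $M\ge2$ shelves, with integer capacities $L_m$ such that $\sum_mL_m\ge P$. An allocation $s$ sends product $\alpha$ to shelf $s_\alpha$, and it is feasible if no load exceeds its capacity. Let $e_{\alpha\beta}(s)$ be $1$ if $s_\alpha=s_\beta$ and $0$ otherwise. The cost is

$$
f(s)=\sum_{\alpha<\beta}\lambda_{\alpha\beta}\,e_{\alpha\beta}(s)+\sum_\alpha\theta_{\alpha s_\alpha},\qquad \lambda_{\alpha\beta},\theta_{\alpha m}\in[0,1]. \tag{1}
$$

The first sum is the interproduct cost of Ref. [3]. The second accounts for stock already on the shelves, as in Ref. [1]. We write $f^*$ for the lowest feasible cost.

Set $\ell=\lceil\log_2M\rceil$ and $K=2^\ell$. We add $K-M$ fictitious shelves with zero capacity and $\theta=0$, so that every $\ell$-bit string names a shelf. The penalized cost is

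$$
F(s)=f(s)+2P\sum_m\max\{0,\operatorname{load}_m(s)-L_m\},\qquad 0\le F\le3P^2. \tag{2}
$$

Moving a product from an overloaded shelf to a free place lowers the penalty by $2P$ and raises $f$ by at most $P$. Hence the minimizers of $F$ are exactly the optimal feasible allocations.

### B. The QAOA

As in Ref. [3], qubit $i$ carries the bit $(1-\hat\sigma_x^i)/2$, and the problem and mixer Hamiltonians have the form

$$
\hat H=\text{const}+\sum_{i<j}J_{ij}\hat\sigma_x^i\hat\sigma_x^j+\sum_ih_i\hat\sigma_x^i,\qquad \hat H_M=-\sum_i\hat\sigma_z^i. \tag{3}
$$

Any quadratic polynomial in the bits is an admissible $\hat H$, and each $\hat\sigma_z^i$ flips one bit. We encode the solution in the ground state of $\hat H+\hat H_M$ rather than of $\hat H$.

The cost is a sum over shelves, and a QUBO devotes a separate register to each term. We use one register, the *probe*, that computes a single term with the shelf index in superposition. Its energy then averages over the shelves. An address register in superposition also appears in Ref. [16], with a cost estimated from measurements. The probe itself is a history state with a unary clock [12,13].

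**Labels.** The allocation is stored in $P\ell$ label qubits $s_{\alpha b}$, where $b=1,\dots,\ell$. Each label qubit has a partner $s'_{\alpha b}$, called its lock.

**Probe.** The probe is a sequence of $T$ steps. Each step owns a set of qubits, called its outcomes. After the first step, each outcome prescribes the values of some input bits and determines the output bits of its step. The input bits are label bits or outputs of earlier steps.

1. The first step selects a shelf $m$. It has $K$ outcomes $w_m$ and outputs the bits $m_b$ of $m$.
2. The next $\ell$ steps copy the bits $m_b$, with two outcomes each. Later steps read these copies.
3. One step for each $(\alpha,b)$, in lexicographic order, computes a bit $c_{\alpha b}$ that is $1$ if the first $b$ bits of $s_\alpha$ and $m$ agree. One outcome prescribes $c_{\alpha,b-1}=0$. Four outcomes prescribe $c_{\alpha,b-1}=1$ together with the values of $s_{\alpha b}$ and $m_b$. For $b=1$ only the latter four are used, with no condition on $c$.
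4. Full and half adders compute the binary digits of $\operatorname{load}_m=\sum_\alpha c_{\alpha\ell}$. Each adder has one outcome per input assignment, so at most eight. The digit of weight $2^i$ takes $\lfloor P/2^{i+1}\rfloor$ adders, so there are fewer than $P$ in total.
5. The last step has outcomes $o_0,\dots,o_P$, where $o_j$ prescribes the binary digits of $j$.

Given $s$ and $m$, exactly one outcome of each step is consistent with the labels and the earlier steps. We call this sequence of outcomes the *run* of $(s,m)$.

**Building the Hamiltonian.** Let $Y_t$ be the sum of the outcome bits of step $t$, and put $Y_0=1$. Define

$$
\hat H_0=\sum_{t=1}^TY_t(Y_t-Y_{t-1})+\sum_{\alpha,b}(s_{\alpha b}-s'_{\alpha b})^2+\hat C. \tag{4}
$$

Here $\hat C$ is the sum of the following conflict terms. If an outcome $y$ prescribes $s_{\alpha b}=0$, we include $y\,s_{\alpha b}$. If it prescribes $s_{\alpha b}=1$, we include $y(1-s_{\alpha b})$. If it prescribes an output bit of an earlier step, we include $yy'$ for every outcome $y'$ of that step that gives the bit the opposite value.

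Let $t_\alpha$ be the index of step $(\alpha,\ell)$, and put $R_\alpha=T+1-t_\alpha$. Let $x_\alpha$ be the sum of the two outcomes of that step that give $c_{\alpha\ell}=1$. The costs enter through

$$
\hat V=\sum_{\alpha<\beta}\frac{\lambda_{\alpha\beta}}{R_\beta}x_\alpha x_\beta+\sum_{\alpha,m}\frac{\theta_{\alpha m}}{R_\alpha}w_mx_\alpha+2P\sum_{m,j}\max\{0,j-L_m\}\,w_mo_j. \tag{5}
$$

The problem Hamiltonian is

$$
\hat H=\Delta\hat H_0+\hat D+\epsilon\hat V,\qquad \hat D=K-(K-2)Y_1-Y_T. \tag{6}
$$

With $n$ the total number of qubits and $0<\eta\le1$ a target accuracy, its parameters are

$$
Z=1+KT,\qquad \epsilon=\frac{\eta}{36ZP^4T^2},\qquad \kappa=\frac{\epsilon}{Z},\qquad \Delta=\frac{16n^4}{\kappa\eta}. \tag{7}
$$

All terms are at most quadratic, so $\hat H$ has the form of Eq. (3).

**Circuit and mean energy.** The circuit alternates $e^{-i\gamma\hat H}$ and $e^{-i\beta\hat H_M}$, starting from the ground state of $\hat H_M$. The classical optimizer minimizes $\langle\hat H+\hat H_M\rangle$, which requires two measurement bases. The allocation is read from the label qubits.

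## III. Hardware model

We assume the ideal version of the processor of Ref. [3], with single-qubit rotations and an $R_{XX}$ gate between any two qubits. A QAOA layer then takes one $R_{XX}$ gate per nonzero coupling and at most $2n$ single-qubit gates.

To compare Hamiltonians, we fix what it means to formulate the problem.

**Definition.** Fix $P$, $M$ and the capacities. A *two-body formulation on $n$ qubits* has a decoder that maps some $n$-bit strings onto the feasible allocations. For every choice of costs and every $\eta>0$, it provides a scale $\kappa>0$ and a Hamiltonian with Pauli terms on at most two qubits, such that

$$
|E(s)/\kappa-f(s)|\le\eta\quad\text{for every feasible }s. \tag{8}
$$

Here $E(s)$ is the lowest mean energy of a state supported on strings that decode to $s$. The formulation is a *QUBO* if its Hamiltonians are diagonal in the bits. For identical shelves with $\theta=0$, we identify allocations that differ by a renaming of the shelves.

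Auxiliary qubits are allowed, and the coefficients may depend on the costs in any way. The number of qubits may not grow with the precision. The one-hot and domain-wall QUBOs satisfy this definition, as does every exact quadratization of binary labels with a fixed number of auxiliary variables.

## IV. Results and discussions

### A. Resource estimation

Let $\hat F$ be the diagonal operator that evaluates $F$ on the label qubits.

**Theorem 1.** *The Hamiltonian (6) acts on*

$$
n\le7P\ell+9P+K+2\ell \tag{9}
$$

*qubits and has $O((P+M)^2)$ couplings. Its coefficients and $1/\kappa$ are bounded by polynomials in $P$, $M$ and $1/\eta$. It satisfies*

$$
\hat H+\hat H_M\succeq\kappa(\hat F-\eta). \tag{10}
$$

*For every $s$ there is a state $|\psi_s\rangle$ with labels $s$ whose mean energy under $\hat H+\hat H_M$ is exactly $\kappa F(s)$.*

In particular, $\hat H+\hat H_M$ is a two-body formulation. Any state of mean energy $E$ yields labels whose expected penalized cost is at most $E/\kappa+\eta$. For the ground state this is at most $f^*+\eta$. If the second-lowest value of $F$ is $f^*+\delta$, the ground state therefore gives an optimal allocation with probability at least $1-\eta/\delta$.

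The usual convergence guarantee of QAOA also carries over. By the Perron–Frobenius theorem, $\hat H_M+u\hat H$ has a nondegenerate ground state for all $0\le u\le1$. Discretizing this adiabatic path, as in Ref. [2], gives angles for which the circuit approaches the ground state of $\hat H+\hat H_M$ as the number of layers grows.

| Resource | Ref. [3] | This work | Two-body lower bound |
|---|---|---|---|
| Qubits | $M(P+1+\log_2L)$ | $O(P\log M)$ | $\Omega(P\log M)$ |
| Single-qubit gates per layer | $O(MP)$ | $O(P\log M)$ | |
| Couplings ($R_{XX}$ gates per layer) | $O(MP(M+P+\log L))$ | $O(P^2)$ | $\Omega(P^2)$ |

*Table I. Resources for $M\le P$. The lower bounds hold for $P=ML$ with $L\ge2$.*

Reference [3] estimates 1900 qubits for $P=15$, $M=100$ and $L=8$, where Eq. (9) gives at most 1012. The factory studied in Ref. [1] has about 450 shelves. For $M=450$, $P=200$ and $L=8$, the two counts are 91 800 and at most 14 930.

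### B. Correctness of the Hamiltonian

We need two standard estimates. Part (i) follows from the projection lemma of Ref. [17]. Part (ii) is a strong-coupling bound of the kind given in Ref. [18], and we include its proof.

**Lemma.** *Let $A\succeq0$ have kernel projector $\Pi$ and all other eigenvalues at least $\delta$. Let $B$ be Hermitian, and put $B_0=\Pi B\Pi$.*

*(i) If $\|B\|\le\delta/4$, the lowest eigenvalue of $A+B$ is at least the lowest eigenvalue of $B_0$ on $\ker A$, minus $2\|B\|^2/\delta$.*

*(ii) For $\tau\ge0$,*

$$
\|(e^{-i\tau(A+B)}-e^{-i\tau B_0})\Pi\|\le2\|B\|(1+\tau\|B\|)/\delta.
$$

*Proof of (ii).* Let $S=A^+B\Pi$, with $A^+$ the pseudoinverse. Then $\|S\|\le\|B\|/\delta$ and $AS=(1-\Pi)B\Pi$. The derivative in $u$ of $e^{-i(\tau-u)(A+B)}(\Pi-S)e^{-iuB_0}$ has norm $\|BS-SB_0\|\le2\|B\|^2/\delta$. Integrate from $0$ to $\tau$, and bound the two boundary terms containing $S$ by $2\|S\|$. ∎

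*Proof of Theorem 1.*

**Counting.** Labels and locks take $2P\ell$ qubits. The five kinds of step take at most $K$, $2\ell$, $5P\ell$, $8(P-1)$ and $P+1$ qubits, which gives Eq. (9).

The first sum in Eq. (4) couples only equal or consecutive steps, giving $O(K^2+P^2+P\ell)$ couplings. The locks and conflicts add $O(K\ell+P\ell+P\log P)$, and $\hat V$ adds $O(P^2+PK)$. Since $K<2M$, the total is $O((P+M)^2)$. The polynomial bounds follow from Eq. (7) and $T=O(P\ell)$.

**The kernel of $\hat H_0$.** With $Y_{T+1}=0$, we have

$$
2\sum_{t=1}^TY_t(Y_t-Y_{t-1})=\sum_{t=1}^{T+1}(Y_t-Y_{t-1})^2-1.
$$

The increments on the right are integers with sum $-1$. So the expression is nonnegative, and it vanishes exactly when $(Y_0,\dots,Y_{T+1})$ is a string of ones followed by zeros. The other terms of $\hat H_0$ are also nonnegative, so all nonzero eigenvalues of $\hat H_0$ are at least $1$.

In a zero-energy string the locks agree with the labels. By induction on the steps, the conflict terms force the occupied outcomes to be an initial segment of a run. For each $s$, the kernel thus contains a *root*, with no outcome occupied, and the strings $(m,t)$ for $1\le t\le T$, in which the first $t$ outcomes of the run of $(s,m)$ are occupied. These are $Z$ strings in total.

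**The mixer on the kernel.** Flipping one label or one lock leaves the kernel. Within the kernel, a single flip joins the root to each $(m,1)$ and joins $(m,t)$ to $(m,t+1)$, and it joins nothing else. For each $s$, these edges form a tree with $K$ legs of length $T$.

The operator $\hat D$ equals $K$ at the root, $2$ inside a leg and $1$ at its end. It is therefore the vertex degree, and the compression of $\hat D+\hat H_M$ to the kernel is the Laplacian $\mathcal L$ of these trees. Its zero modes are the uniform superpositions $|\psi_s\rangle$ over the $Z$ vertices of each tree.

If $\phi$ is supported on one tree and orthogonal to $\psi_s$, then

$$
\|\phi\|^2\le\sum_v|\phi(v)-\phi(\text{root})|^2\le T^2\langle\phi|\mathcal L|\phi\rangle.
$$

The second inequality is Cauchy–Schwarz along each leg. Hence $\mathcal L$ has a gap of at least $T^{-2}$.

**The cost.** On leg $m$, the bit $x_\alpha$ is $1$ at the last $R_\alpha$ vertices if $s_\alpha=m$, and it is $0$ otherwise. A load outcome is occupied only at the last vertex. The denominators in Eq. (5) cancel these multiplicities, so the values of $\hat V$ on leg $m$ sum to the contribution of shelf $m$ to $F(s)$. Summing over the legs gives

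$$
\langle\psi_s|\hat V|\psi_s\rangle=F(s)/Z. \tag{11}
$$

Thus $|\psi_s\rangle$ has mean energy $\kappa F(s)$. Since $\hat V\ge0$, it also follows that $0\le\hat V\le3P^2$ on the kernel.

**The operator inequality.** First work inside $\ker\hat H_0$, with $A=\mathcal L$ and $B=\epsilon(\hat V-\hat F/Z)$. Then $\|B\|\le3\epsilon P^2\le1/(4T^2)$. The operator $B$ is diagonal and the $\psi_s$ have disjoint supports, so Eq. (11) gives $B_0=0$. Part (i) of the lemma yields

$$
\mathcal L+\epsilon\hat V-\kappa\hat F\succeq-18\epsilon^2P^4T^2=-\kappa\eta/2\qquad\text{on }\ker\hat H_0.
$$

On the full space, take $A=\Delta\hat H_0$ and $B=\hat D+\hat H_M+\epsilon\hat V-\kappa\hat F$. Summing the coefficients in Eq. (5) gives $\|\hat V\|\le6KP^3$, so $\epsilon\|\hat V\|\le1$. We also have $\kappa\|\hat F\|\le1$, $\|\hat H_M\|=n$ and $\|\hat D\|\le K^2+P+1\le n^2$. Hence $\|B\|\le2n^2\le\Delta/4$. A second use of part (i) loses at most $8n^4/\Delta=\kappa\eta/2$, which proves Eq. (10). ∎

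### C. Lower bounds

In this subsection $\theta=0$, all capacities equal $L\ge2$, and $P=ML\to\infty$.

**Theorem 2.** *Every QUBO formulation has $n=\Omega(P\min\{M,\sqrt P\})$. If $M=o(\sqrt P)$, then*

$$
n\ge(1-o(1))(M-1)P. \tag{12}
$$

Domain-wall encoding attains Eq. (12), because full shelves need no slack variables. The bounds also hold for weighted coloring without capacities, by restriction to balanced colorings.

The first step of the proof adapts an argument of Anthony *et al.* [19]. The idea of counting independent products goes back to Shoup and Smolensky [20].

*Proof.*

**Removing the dependence on the costs.** Let $z$ be a map from feasible allocations to $n$-bit strings. The functions $s\mapsto Q(z(s))$, with $Q$ a polynomial of degree at most two, form a finite-dimensional linear space $\mathcal U_z$. There are finitely many maps $z$.

Fix $\lambda$. For each $\eta$, choose a string of energy $E(s)$ for every $s$. Some map $z$ recurs along a sequence $\eta\to0$, and $\mathcal U_z$ is closed, so $f\in\mathcal U_z$.

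The cube of all $\lambda$ is thus covered by finitely many linear subspaces, and one of them must be the whole space. So a single $\mathcal U_z$ contains every $e_{\alpha\beta}$. A product of $q$ such functions is then a polynomial of degree at most $2q$ in $z(s)$. Writing $\mathcal W_q$ for the span of these products, we obtain

$$
\dim\mathcal W_q\le\binom{n+2q}{2q}. \tag{13}
$$

**Test functionals.** Choose integers $g\ge2$ and $r,k\ge1$ with $rg\le M$ and $2k(g-1)\le L$. Put $d=r(g-1)$ and $q=kd$, and assume $2q(g+1)\le P$.

Take $r$ disjoint groups of $g$ shelves. In each group, choose an orthonormal basis of the real vectors whose entries sum to zero. Together these give orthonormal vectors $v_1,\dots,v_d\in\mathbb R^M$.

Reserve $2k(g-1)$ places on each shelf of each group, which makes $2qg$ places in total. Fix a set $I$ of $P-2qg$ products and assign them to the unreserved places.

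Let $U\subseteq I$ have $2q$ elements, and let $\chi:U\to\{1,\dots,d\}$ use each color exactly $2k$ times. Consider the maps $\pi$ that send each $\alpha\in U$ to a shelf in the group of $v_{\chi(\alpha)}$. Each group receives $2k(g-1)$ products, so they fit in the reserved places. Leave $I\setminus U$ where it is, and fill the vacancies with the products outside $I$. This gives a feasible allocation $s^\pi$. Define

$$
\mathcal T_{U,\chi}(\Phi)=\sum_\pi\Phi(s^\pi)\prod_{\alpha\in U}v_{\chi(\alpha)}(\pi_\alpha).
$$

For a matching $\nu$ of $q$ pairs in $I$, let $\Phi_\nu=\prod_{\{\alpha,\beta\}\in\nu}e_{\alpha\beta}$, which lies in $\mathcal W_q$. If $\nu$ misses some $\alpha\in U$, the sum over $\pi_\alpha$ vanishes. Otherwise $\nu$ is a perfect matching of $U$, and

$$
\mathcal T_{U,\chi}(\Phi_\nu)=\prod_{\{\alpha,\beta\}\in\nu}\langle v_{\chi(\alpha)},v_{\chi(\beta)}\rangle.
$$

This equals $1$ if every pair of $\nu$ is monochromatic under $\chi$, and $0$ otherwise. The matrix of these values is therefore block diagonal, with one block for each $U$.

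**The rank of a block.** Let $\mu$ and $\nu$ be perfect matchings of $U$. Color the pairs of $\mu$ independently and uniformly with $d$ colors. Let $G_{\mu\nu}$ be the probability that each color is used on exactly $k$ pairs and that every pair of $\nu$ is monochromatic. The rows of $G$ are linear combinations of the rows of the block.

Every diagonal entry of $G$ equals the probability $\rho$ of a balanced coloring. There are at most $\binom{q+d}{q}$ possible lists of color counts, and the balanced one is the most likely. So $\rho\ge\binom{q+d}{q}^{-1}$.

Let $\operatorname{cyc}(\mu,\nu)$ be the number of components of $\mu\cup\nu$. Each component must be monochromatic, so $0\le G_{\mu\nu}\le d^{\operatorname{cyc}(\mu,\nu)-q}$. Moreover,

$$
\sum_\nu x^{\operatorname{cyc}(\mu,\nu)}=x(x+2)\cdots(x+2q-2).
$$

Indeed, $\nu$ pairs a fixed product either with its partner in $\mu$, which closes a component, or with one of $2q-2$ others. Each choice leaves an instance with $q-1$ pairs.

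There are $\prod_{j<q}(2j+1)$ perfect matchings. Using $\operatorname{rank}G\ge(\operatorname{tr}G)^2/\sum_{\mu,\nu}G_{\mu\nu}^2$, we find

$$
\operatorname{rank}G\ge\rho^2d^{2q}\prod_{j=0}^{q-1}\frac{2j+1}{2j+d^2}\ge\rho^2d^{2q}\binom{q+d^2}{q}^{-1}.
$$

The last step uses $(2j+d^2)/(2j+1)\le(j+d^2)/(j+1)$.

We have $\dim\mathcal W_q\ge\binom{|I|}{2q}\operatorname{rank}G$. Combining this with Eq. (13) and taking $2q$-th roots gives

$$
n+2q\ge\big(P-2q(g+1)\big)\,d\,\binom{q+d}{q}^{-1/q}\binom{q+d^2}{q}^{-1/(2q)}. \tag{14}
$$

**The case $M=o(\sqrt P)$.** Here $a=\lfloor(L/M)^{1/3}\rfloor$ tends to infinity. Take $k=aM$. If $M\le a$, take $g=M$ and $r=1$. Otherwise take $g=\lceil\sqrt a\rceil$ and $r=\lfloor M/g\rfloor$. In both cases $g\le a$ and $d=(1-o(1))(M-1)$.

The choice is admissible for large $a$, since $2k(g-1)\le2L/a$ and $2q(g+1)\le4P/a$. Both binomial coefficients in Eq. (14) are at most $[e(1+q/d^2)]^{d^2}$. Since $q/d^2\ge a$, their $q$-th roots tend to $1$. This proves Eq. (12), and in particular covers $M=2,3$.

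**The general case.** For $M\ge4$, take $g=2$, $r=d=\lfloor M/4\rfloor$ and $k=\min\{d,\lfloor L/2\rfloor\}$. Then $q\le P/8$ and $d\le q\le d^2$. The two binomial coefficients are at most $4^q$ and $(2ed^2/q)^q$, so Eq. (14) gives

$$
n+2q\ge P\sqrt q/38.
$$

Finally, $2q\le\sqrt{Pq}$ and $q\ge\min\{M^2/49,\,P/21\}$, which proves the first claim. ∎

The next bounds apply whether or not the Hamiltonian is diagonal.

**Proposition 3.** *Every two-body formulation has $n\ge\frac14P\log_2M$. For $P\ge6$, some of its Hamiltonians have at least $\binom{P-4}{2}$ nonzero terms.*

*Proof.* Place $M$ fixed products on distinct shelves, and distribute each further batch of $M$ products with one on each shelf. This gives $(M!)^{L-1}\ge M^{P/4}$ distinct allocations, each of which needs its own string.

For the second claim, take $g=2$ and $r=k=1$ in the test functionals. They show that $\binom{P-4}{2}$ of the functions $e_{\alpha\beta}$ are linearly independent. The cost functions therefore fill a set of at least that dimension.

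For a fixed list of $J$ Pauli terms, the vector of values $E(s)/\kappa$ is a semialgebraic function of the $J$ rescaled coefficients. There are finitely many lists. Semialgebraic maps, finite unions and closures do not increase dimension [21]. Since Eq. (8) holds for every $\eta$, we must have $J\ge\binom{P-4}{2}$. ∎

At most $3n+1$ terms act on fewer than two qubits. So a formulation with $o(P^2)$ qubits needs $\Omega(P^2)$ couplings, which completes Table I.

### D. Implementation on a device

The probe also reproduces the dynamics of the many-body binary encoding, with only a polynomial slowdown. For this purpose we remove the locks and control the transverse field on the labels separately. Put

$$
\hat H_{\rm p}=\Delta\hat H_0+\hat D-\sum_{\text{outcomes }y}\hat\sigma_z^y,\qquad \hat W=\gamma Z\hat V-\beta\sum_{j=(\alpha,b)}\frac{\hat\sigma_z^j}{\omega_j}.
$$

Here $\omega_j=1-2^{\ell-b+1}(T+1-t_j)/Z$, and $t_j$ is the index of the step that compares label bit $j$. Since $t_j\ge2$, we have $\omega_j\ge1/T$. Let $\mathcal E$ be the isometry $|s\rangle\mapsto|\psi_s\rangle$.

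**Theorem 4.** *For real $\gamma,\beta$ and $\eta>0$, one can choose $1/\epsilon$ and $\Delta$ polynomial in $P$, $M$, $|\gamma|$, $|\beta|$ and $1/\eta$ such that*

$$
\big\|e^{-i(\hat H_{\rm p}+\epsilon\hat W)/\epsilon}\,\mathcal E-\mathcal E\,e^{-i(\gamma\hat F+\beta\hat H_M)}\big\|\le\eta,
$$

*where $\hat F$ and $\hat H_M$ act on the $P\ell$ label qubits alone.*

*Proof.* Let $\tilde s$ be $s$ with bit $j=(\alpha,b)$ flipped. The runs of $(s,m)$ and $(\tilde s,m)$ coincide unless the first $b-1$ bits of $m$ agree with those of $s_\alpha$. This happens for $2^{\ell-b+1}$ values of $m$, and the runs then first differ at step $t_j$. Counting the probe strings shared by the two trees gives $\langle\psi_{\tilde s}|\hat\sigma_z^j|\psi_s\rangle=\omega_j$, independently of $s$. Together with Eq. (11), this shows that

$$
\mathcal E^\dagger\hat W\mathcal E=\gamma\hat F+\beta\hat H_M.
$$

Let $\Gamma=6|\gamma|ZKP^3+|\beta|P\ell T$, so that $\|\hat W\|\le\Gamma$. Apply part (ii) of the lemma with $\tau=1/\epsilon$, first to $A=\Delta\hat H_0$ and then, inside its kernel, to $A=\mathcal L$. With $\Gamma'=2n^2+\epsilon\Gamma$, the total error is at most

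$$
2\Gamma'(1+\Gamma'/\epsilon)/\Delta+2\epsilon T^2\Gamma(1+\Gamma).
$$

Choose $\epsilon$ to make the second term at most $\eta/2$, and then $\Delta$ to do the same for the first. ∎

Errors add over successive layers. Any polynomial-depth QAOA on binary labels, with polynomially bounded angles, is therefore reproduced in polynomial time by a two-body system with $O(P\log M+M)$ qubits.

The encoding $\mathcal E$ can be prepared with polynomially many controlled rotations. Give the root amplitude $Z^{-1/2}$ and each $w_m$ amplitude $(T/Z)^{1/2}$. Then, for $t=2,\dots,T$, rotate the consistent outcome of step $t$ so that it is occupied with probability $(T+1-t)/(T+2-t)$ whenever step $t-1$ is occupied.

The savings have a cost. For $M\le P$, and up to logarithms, Eq. (7) gives $1/\kappa=O(M^2P^8/\eta)$ and $\Delta=O(M^2P^{12}/\eta^2)$. We have not optimized these bounds, and they are far beyond present hardware.

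The comparison in Table I is between two-body Hamiltonians. A digital processor can instead compile the many-body binary encoding gate by gate, with a similar number of qubits and without these large ratios. As in Ref. [3], we give no bound on the number of layers needed to find the optimum.

## V. Conclusions

We have formulated the warehouse allocation problem with the Ising couplings and mixer of Ref. [3], using $O(P\log M)$ qubits and $O(P^2)$ couplings for $M\le P$. For fully occupied warehouses, both counts are optimal up to constants among two-body formulations. The ground state gives an optimal allocation with high probability, and the dynamics of the binary encoding can be reproduced with polynomial overhead.

The transverse field is necessary for this reduction. When $M=o(\sqrt P)$, a QUBO formulation needs asymptotically $M-1$ qubits per product, however its auxiliary variables are chosen. The gap between diagonal and transverse-field formulations is therefore exponential in the number of qubits per product.

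It remains open how far the range of couplings can be reduced at this qubit count, and whether Theorem 2 is tight when $M$ is much larger than $\sqrt P$.
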